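\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\Bc{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{SIS epidemics on arbitrary networks:\\
a law of large numbers and a conjecture of Aldous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary SIS epidemic with outside infection on a finite undirected network with arbitrary edge weights. We prove a Law of Large Numbers and a propagation of chaos for most values of the infection parameter, with bounds that do not depend on the edge weights at all. As a consequence we obtain the subcritical/supercritical dichotomy conjectured by Aldous in 2017, under the sole extra assumption that all but $o(n)$ of the $n$ vertices recover at rate $o(n)$. The threshold exists along subsequences, and an example shows that this cannot be avoided. The proof couples the vertices with independent, non-identically distributed copies, and bounds the coupling error by the derivative of the mean prevalence.
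\end{abstract}

\section{Introduction}

\paragraph{Motivation for epidemics on general networks.}
The familiar epidemic models have two regimes. Below a critical level of virulence a vanishing fraction of the population is infected, and above it a positive fraction is, in both cases with high probability. This is usually proved one family of graphs at a time, by locating the threshold. One may ask whether the dichotomy holds on \emph{every} large network, even when the threshold cannot be computed. What must be excluded is a whole interval of parameters on which the presence of a macroscopic epidemic is a matter of chance.

Aldous \cite{A16,A17} proved a result of this kind for bond percolation, or equivalently for the SI epidemic, on general weighted graphs. In \cite{Atalk} he conjectured the analogue for the SIS epidemic (the contact process), and noted that his method does not extend to it. The difficulty is that nothing is assumed about the network. Degrees and weights may be unbounded, different parts may evolve on unrelated time scales, and a single vertex may transmit the infection to most of the population.

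\paragraph{Contributions of this work.}
We obtain two results.

(1) Let $\theta$ be the infection parameter, $Y$ the infected fraction at stationarity, and $\varphi(\theta)=\E[Y]$. On every undirected network,
\begin{equation}\label{intro}
\Var(Y)\;\le\; C\,\frac{1+\theta\varphi'(\theta)}{\log\log M}.
\end{equation}
Here $C$ is an absolute constant, and $M$ is an effective sample size which does not involve the edge weights. With unit recovery rates and outside infection at rate $\eps$, it equals $n\eps/(1+\eps)$. Since $\varphi$ is increasing and bounded, $Y$ is concentrated for most $\theta$. The same estimate holds for weighted averages, such as the infected fraction of a neighbourhood (Theorem \ref{theoLLN}), and it comes with a propagation of chaos (Theorem \ref{theoPOC}).

(2) We deduce the dichotomy of Aldous (Theorem \ref{theoA}), and show in addition that the infected fraction has a deterministic limit for all but countably many $\theta$. The conjecture leaves room for weak additional assumptions, and we use one: all but $o(n)$ vertices have recovery rate $o(n)$. It holds in particular for the usual contact process on any sequence of weighted graphs. We do not know whether it can be removed.

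The decoupling step of the proof is in the spirit of the work of Coppini, De Crescenzo and Pham \cite{CDP} on graphon particle systems. They compare a heterogeneous system with particles that are independent but not identically distributed, and control a weighted empirical measure through the number of terms that effectively contribute to it. In their setting the coupling error is handled by Gronwall's lemma, which needs a finite horizon and a normalized interaction. We have neither, and the new part of the argument is the estimate of this error.

In our setting the coupling of two vertices fails when their dual clusters meet. If many pairs of clusters meet, then a typical cluster is reached by many \emph{disjoint} paths from a random sample of vertices. Because the network is undirected, the paths from the sample are dominated by an independent stationary epidemic. The cost of avoiding that epidemic is bounded, on average, by the derivative $\theta\varphi'(\theta)$. A cluster that is cheap to avoid is not reached by many disjoint paths, and \eqref{intro} follows.

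\paragraph{Existing literature.}
For the contact process and its duality we refer to \cite{Lig}. On general graphs, Ganesh, Massouli\'e and Towsley \cite{GMT} give a spectral condition for fast extinction and an isoperimetric condition for long survival. The two conditions need not match. More is known on specific random graphs, see e.g.\ \cite{CD}.

Mean-field approximations on deterministic networks are justified in \cite{SK,KH,KR}. The closest of these works to ours is that of Keliger and R\'ath \cite{KR}, who also derive concentration of empirical averages from the rarity of collisions between backward explorations. These results concern finite time horizons and require bounds on the interaction rates. To our knowledge, the conjecture of \cite{Atalk} has remained open even for unit recovery rates.

Several tools come from percolation. We use the inequality of van den Berg and Kesten \cite{BK}, applied to the contact process as in \cite{BG}, and the conditional correlation inequality of van den Berg and Kahn \cite{BKa}, extended to oriented models in \cite{BHK}. Outside infection plays the part of the ghost field of \cite{AB}. Bounding a variance by a derivative divided by a large factor is the usual route to sharp thresholds, as in \cite{Tal}.

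\paragraph{Outline of the paper.}
Section \ref{s:model} introduces the model, the conjecture and our assumption. Section \ref{s:dual} sets up the dual formulation and the decoupling. The main theorems are stated and proved in Section \ref{s:main}. The two correlation inequalities are justified in the Appendix.

\paragraph{Notations.}
Configurations are identified with sets of infected vertices. For random variables $Z_n\ge0$ we write $Z_n\gg0$ if $\lim_{c\downarrow0}\liminf_n\P(Z_n\ge c)=1$. A statement holds \emph{for $\eps_n\to0$ sufficiently slowly} if there is a sequence $\eps_n^0\to0$ such that it holds for every $\eps_n\to0$ with $\eps_n\ge\eps_n^0$. The letter $C$ denotes absolute constants, and $\E[Z;A]=\E[Z\mathbf 1_A]$.

\section{SIS systems with heterogeneous interactions}\label{s:model}

A \emph{network} is a finite set $V$ with weights $w_{uv}=w_{vu}\ge0$, $w_{vv}=0$, and recovery rates $\mu_v>0$. Given $\theta>0$ and outside infection rates $r_v>0$, the SIS epidemic is the Markov chain on $\{0,1\}^V$ in which the state of $v$ jumps
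\[
1\to0\ \text{ at rate }\mu_v,\qquad
0\to1\ \text{ at rate } r_v+\theta\sum_{y\in V}w_{vy}\,\xi(y).
\]
The chain is irreducible. From now on $\xi$ denotes a configuration with the stationary law. This law is smooth in $\theta$, and stochastically increasing in $\theta$ and in the $r_v$. We set
\[
h(A)=\P(\xi\cap A=\emptyset)>0,\qquad p_v=\P(\xi(v)=1),\qquad b_v=\frac{r_v}{r_v+\mu_v}.
\]

Consider now a sequence of networks with $|V|=n$, and take $r_v=\eps$ for all $v$. Let $X^n_{\theta,\eps}$ be the number of infected vertices at stationarity. In this notation, the conjecture of \cite{Atalk} may be paraphrased as follows.

\begin{Conjecture}[Aldous]\label{conj}
Suppose that there are $0<\theta_*<\theta^*<\infty$ such that, for $\eps_n\to0$ sufficiently slowly,
\begin{equation}\label{star}
n^{-1}X^n_{\theta_*,\eps_n}\to0\ \text{ in probability},\qquad
n^{-1}X^n_{\theta^*,\eps_n}\gg0 .
\end{equation}
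Then, possibly under further weak assumptions, there are $\theta_n\in[\theta_*,\theta^*]$ such that, for $\eps_n\to0$ sufficiently slowly and all small $\delta>0$,
\[
n^{-1}X^n_{\theta_n-\delta,\eps_n}\to0\ \text{ in probability},\qquad
n^{-1}X^n_{\theta_n+\delta,\eps_n}\gg0 .
\]
\end{Conjecture}

Our further assumption is the following.

\begin{Assumption}\label{Hyp}
For every $\eta>0$, $\ n^{-1}\#\{v:\mu_v>\eta n\}\to0$.
\end{Assumption}

It puts no restriction on the weights, and none on the recovery rates of an exceptional set of $o(n)$ vertices.

\begin{Remark}\label{rem:sub}
Conjecture \ref{conj} has to be understood along subsequences, even when $\mu_v\equiv1$. Let $k_n=O(\sqrt n)$ take every integer value $k\ge2$ infinitely often. Split $V$ into $V_1$, of size $\lfloor n/k_n\rfloor$, and $V_2$. Put weight $1/|V_1|$ on all pairs in $V_1$, weight $1/(2|V_2|)$ on all pairs in $V_2$, and join the two parts by one edge of weight $1/n$. By comparison with birth and death chains, for $\eps_n\to0$ sufficiently slowly the infected fractions of $V_1$ and $V_2$ tend to $(1-1/\theta)^+$ and $(1-2/\theta)^+$. Thus \eqref{star} holds with $\theta_*=1/2$ and $\theta^*=3$.

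Suppose that $\theta_n$ is as in the conjecture. For fixed $k$, the first conclusion forces $\theta_n\le3/2$ for all large $n$ with $k_n=k$. Pick one such $n$ for each $k$. Along these indices $|V_1|/n\to0$, so the second conclusion fails for every $\delta<1/2$.
\end{Remark}

\section{Dual formulation of the stationary system}\label{s:dual}

\subsection{Setting and notation}

The graphical representation $\omega$ consists of independent Poisson processes on the lines $\{v\}\times\R$: \emph{recovery marks} at rate $\mu_v$, \emph{sources} at rate $r_v$, and, for each $y$, \emph{arrows} from $v$ to $y$ at rate $\theta w_{vy}$. An arrow is regarded as a point located at its tail. A \emph{path} is a right-continuous step function $\gamma:[s,t]\to V$ whose jumps follow arrows, and such that there is no recovery mark at $(\gamma(\tau-),\tau)$ for $s<\tau\le t$. We identify it with its graph in $V\times\R$.

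Let $U_t$ be the set of $v$ such that some path leads from a source to $(v,t)$. Then $(U_t)_{t\in\R}$ is the stationary epidemic. For $B\subset V$ and $t\ge0$, let $A^B_t$ be the set of $v$ such that some path leads from $B\times\{0\}$ to $(v,t)$. This is the epidemic without outside infection, and it reaches $\emptyset$ after finitely many jumps. The \emph{cluster} of $B$ is
\[
C_B=\{(v,t):t\ge0,\ v\in A^B_t\}=\bigcup_{u\in B}C_u .
\]
We say that $B$ is \emph{clear} if $C_B$ contains no source.

Since $w$ is symmetric, reversing time and all arrows preserves the law of $\omega$. Hence the set of clear vertices has the law of $V\setminus\xi$. With $r(A)=\sum_{v\in A}r_v$, this gives
\begin{equation}\label{dual}
h(B)=\P(B\text{ is clear})=\E\Big[\exp\Big(-\int_0^\infty r(A^B_t)\,\d t\Big)\Big].
\end{equation}
The same function $h$ therefore describes both the clusters and the process $U$, which runs in the same direction of time as they do.

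\subsection{Two correlation inequalities}

For a finite set $D\subset V\times\R$, let $q(D)=\P(v\notin U_t\text{ for all }(v,t)\in D)$.

\begin{Lemma}[\cite{BKa,BHK}]\label{lemBHK}
For all finite $D,D'\subset V\times\R$, we have $q(D)\,q(D')\le q(D\cup D')\,q(D\cap D')$.
\end{Lemma}

\begin{Definition}\label{d:approach}
A \emph{trajectory} is a right-continuous family $\Gamma=(\Gamma_t)_{t\ge0}$ of subsets of $V$ which has finitely many jumps, each adding or removing one vertex, and ends at $\emptyset$. We identify it with $\{(v,t):v\in\Gamma_t\}$. An \emph{approach} to $\Gamma$ from $S\subset V$ is a path that starts in $(S\setminus\Gamma_0)\times\{0\}$ and whose last point is its only point in $\Gamma$. Two approaches are \emph{disjoint} if they have no common point outside $\Gamma$. We denote by $k(\Gamma,S)$ the largest number of pairwise disjoint approaches.
\end{Definition}

\begin{Lemma}[\cite{BK,BG}]\label{lemBK}
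Let $\Gamma$ be a deterministic trajectory. Let $S$ be independent of $\omega$, with independent indicators $\mathbf 1_{\{v\in S\}}$. Then $\P(k(\Gamma,S)\ge j)\le\P(k(\Gamma,S)\ge1)^j$ for every $j\ge1$.
\end{Lemma}

Both lemmas are continuous-time forms of known inequalities for oriented percolation, see Appendix \ref{app}.

\subsection{Decoupling}\label{s:dec}

Fix $B\subset V$ and let $\tilde\omega$ be an independent copy of $\omega$. We define $\omega'$ and $\omega''$ at times $t>0$ as follows. If $v\notin A^B_{t-}$, then at $(v,t)$ we let $\omega'$ agree with $\omega$ and $\omega''$ with $\tilde\omega$. If $v\in A^B_{t-}$, we make the opposite choice. The exchange is predictable, so $\omega'$ and $\omega''$ are independent graphical representations. They have two properties:
\begin{itemize}
\item[(a)] the cluster $C_B$ and the sources in it are determined by $\omega''$;
\item[(b)] up to and including their first point in $C_B$, the paths of $\omega$ started outside $C_B$ are the same as those of $\omega'$.
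\end{itemize}
For $u\ne v$, let
\[
\Bc_{uv}=\{u\text{ and }v\text{ are clear, and }C_u\cap C_v\neq\emptyset\}.
\]

\begin{Lemma}\label{lemDec}
For every $J\subset V$,
\[
0\le h(J)-\prod_{u\in J}h(\{u\})\le\sum_{\{u,v\}\subset J}\P(\Bc_{uv}).
\]
\end{Lemma}

\begin{proof}
The lower bound follows from Lemma \ref{lemBHK}. For the upper bound, let $v\notin B$. On $\{C_B\cap C_v=\emptyset\}$, the cluster of $v$ and its sources are the same in $\omega$ and in $\omega'$. By (a),
\[
\P(B\text{ and }v\text{ are clear},\ C_B\cap C_v=\emptyset)
\le\P(B\text{ is clear},\ v\text{ is clear in }\omega')=h(B)\,h(\{v\}).
\]
Hence $h(B\cup\{v\})\le h(B)h(\{v\})+\sum_{u\in B}\P(\Bc_{uv})$, and we conclude by induction on $|J|$.
\end{proof}

\section{Convergence of the stationary system}\label{s:main}

Let $\alpha$ be a probability vector on $V$, and define
\[
Y=\sum_v\alpha_v\,\xi(v),\qquad \varphi(\theta)=\E[Y],\qquad
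M=\min_{v:\,\alpha_v>0}\frac{b_v}{\alpha_v}.
\]
The number $M$ depends neither on $w$ nor on $\theta$. If $b_v\equiv b$ and $\alpha$ is uniform on the $d$ neighbours of a vertex, then $M=bd$. Thus $M$ plays the role that the degree has in \cite[Lemma 4.1]{CDP}.

\subsection{Law of large numbers}

For $A\subset V$ and $y\notin A$, write $w(A,y)=\sum_{x\in A}w_{xy}$. The mean rate at which $A$ becomes infected, given that it is healthy, is
\begin{equation}\label{lambda}
\lambda(A)=r(A)+\theta\sum_{y\notin A}w(A,y)\Big(1-\frac{h(A\cup\{y\})}{h(A)}\Big).
\end{equation}
We define the \emph{cost} of a trajectory by
\begin{equation}\label{cost}
H(\Gamma)=\log\frac1{h(\Gamma_0)}+\int_0^\infty\lambda(\Gamma_t)\,\d t
+\sum_{t:\ \Gamma_t\supsetneq\Gamma_{t-}}\log\frac{h(\Gamma_{t-})}{h(\Gamma_t)}\ \ge0 .
\end{equation}

\begin{Lemma}\label{lemAvoid}
Let $\Gamma$ be a deterministic trajectory. Let $S$ be independent of $\omega$ and contain each $v$, independently, with probability at most $b_v$. Then
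\[
\P(k(\Gamma,S)\ge j)\le\big(1-e^{-H(\Gamma)}\big)^j,\qquad j\ge1 .
\]
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{avoid}
\P(U_t\cap\Gamma_t=\emptyset\text{ for all }t\ge0)\ge e^{-H(\Gamma)}.
\end{equation}
Take a grid $0=t_0<\dots<t_m$ extending beyond the last jump of $\Gamma$, and set $D_i=\Gamma_{t_i}\times\{t_i\}$. Lemma \ref{lemBHK}, applied to $D_0\cup\dots\cup D_i$ and $D_i\cup D_{i+1}$, gives by induction
\[
q(D_0\cup\dots\cup D_m)\ge h(\Gamma_0)\prod_{i=0}^{m-1}
\P\big(U_{t_{i+1}}\cap\Gamma_{t_{i+1}}=\emptyset\ \big|\ U_{t_i}\cap\Gamma_{t_i}=\emptyset\big).
\]
Let the mesh tend to zero along nested grids. By right-continuity, the left-hand side decreases to the probability in \eqref{avoid}. If $\Gamma$ equals $A$ on $[t_i,t_{i+1}]$, then by stationarity the $i$-th factor is $1-\lambda(A)(t_{i+1}-t_i)+O((t_{i+1}-t_i)^2)$. The factor of a cell that contains a jump time $t$ tends to $h(\Gamma_{t-}\cup\Gamma_t)/h(\Gamma_{t-})$, which is $1$ if a vertex is removed. The right-hand side thus tends to $e^{-H(\Gamma)}$.

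Next, $v\in U_0$ whenever the last source or recovery mark at $v$ before time $0$ is a source. These events are independent, have probabilities $b_v$, and depend only on negative times. We may therefore realize $S$ as a subset of $U_0$, independent of the positive times of $\omega$. Then $A^S_t\subset U_t$ for all $t\ge0$, and \eqref{avoid} yields $\P(k(\Gamma,S)=0)\ge e^{-H(\Gamma)}$. Lemma \ref{lemBK} completes the proof.
\end{proof}

The next lemma is deterministic. We write $k_u=k(C_u,S)$.

\begin{Lemma}\label{lemCount}
Let $S\subset V$, $j\ge1$, and let $u\in S$ satisfy $k_u\le j$. Then the set
\[
T=\{v\in S\setminus\{u\}:\ k_v\le j,\ C_v\cap C_u\ne\emptyset\}
\]
has at most $j2^j$ elements.
\end{Lemma}

\begin{proof}
For each $v\in T$ choose an approach to $C_u$ from $(v,0)$. Go through $T$ in any order, and stop each path when it first meets $C_u$ or one of the stopped paths before it. A path that is stopped on $C_u$ starts a new tree. Any other path is attached to the tree it has met. We obtain a forest whose leaves are the points $(v,0)$, $v\in T$, and whose roots lie in $C_u$. The first paths of the trees are disjoint approaches to $C_u$, so there are at most $j$ trees.

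Fix one tree. For a leaf $v$, let $\gamma_v$ be the path in the tree from $(v,0)$ to the root. It is contained in $C_v$. Let $m_1,\dots,m_l\ge2$ be the numbers of incoming branches at the junctions on $\gamma_v$. Then $d_v=\sum_i(m_i-1)$ side branches join $\gamma_v$. Each of them contains a path from another leaf to $\gamma_v$, and these paths are pairwise disjoint outside $\gamma_v$. Cut at their first point in $C_v$, they become disjoint approaches to $C_v$ from $S$. Hence $d_v\le k_v\le j$.

Now walk down from the root, choosing an incoming branch uniformly at each junction. The walk ends at $v$ with probability $\prod_im_i^{-1}\ge2^{-d_v}\ge2^{-j}$. So the tree has at most $2^j$ leaves. (This last step is Kraft's inequality.)
\end{proof}

\begin{Theorem}\label{theoLLN}
There is an absolute constant $C$ such that, for every network, all rates $r_v>0$, every $\theta>0$ and every $\alpha$ with $M\ge100$,
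\begin{equation}\label{LLN}
\Var(Y)\le C\,\frac{1+\theta\varphi'(\theta)}{\log\log M}.
\end{equation}
In particular, for $0<\theta_1<\theta_2$,
\begin{equation}\label{LLNint}
\int_{\theta_1}^{\theta_2}\Var(Y)\,\frac{\d\theta}{\theta}
\le C\,\frac{1+\log(\theta_2/\theta_1)}{\log\log M}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $S$ be independent of $\omega$ and contain each $v$, independently, with probability $M\alpha_v\le b_v$. Note that $\E|S|=M$ and $\max_v\alpha_v\le1/M$.

\medskip\noindent{\it Step 1: The mean cost of a clear cluster.}
We claim that, for every $u\in V$,
\begin{equation}\label{meancost}
\E\big[H(C_u);\,u\text{ is clear}\big]\le1+2\theta\,\partial_\theta p_u .
\end{equation}
Write $A_t=A^{\{u\}}_t$ and $Z_t=\exp(-\int_0^tr(A_s)\,\d s)$. Given the process $(A_t)$, the vertex $u$ is clear with probability $Z_\infty$. By \eqref{dual} and the Markov property, $\E[Z_\infty\mid A_s,\,s\le t]=Z_th(A_t)$. For a function $F$ with $F(\emptyset)=0$, put $GF=\E\int_0^\infty Z_tF(A_t)\,\d t$. Let
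\[
K(A)=\theta\sum_{y\notin A}w(A,y)\big(h(A)-h(A\cup\{y\})\big).
\]

Let $L$ be the generator of the epidemic without outside infection. By \eqref{dual}, $h$ solves the finite linear system $(L-r)h=0$, $h(\emptyset)=1$. Since $\theta(\partial_\theta L)h=-K$, differentiation gives $(r-L)(-\theta\partial_\theta h)=K$, with $\partial_\theta h(\emptyset)=0$. The Feynman--Kac formula then yields Russo's formula in the form
\begin{equation}\label{russo}
GK=-\theta\,\partial_\theta h(\{u\})=\theta\,\partial_\theta p_u .
\end{equation}

We now treat the three terms of \eqref{cost}. The first contributes $h(\{u\})\log(1/h(\{u\}))\le1/e$. For the second, \eqref{lambda} gives $h\lambda=rh+K$, so that
\[
\E\Big[Z_\infty\int_0^\infty\lambda(A_t)\,\d t\Big]
=G(rh)+GK=\E\Big[Z_\infty\log\frac1{Z_\infty}\Big]+GK\le\frac1e+GK .
\]
For the third, recall that $y\notin A_t$ is added at rate $\theta w(A_t,y)$. Compensating these jumps, we find that the contribution is $GF$, where
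\[
F(A)=\theta\sum_{y\notin A}w(A,y)\,h(A\cup\{y\})\log\frac{h(A)}{h(A\cup\{y\})}.
\]
As $x\log(z/x)\le z-x$ for $x,z>0$, we have $F\le K$. Adding the three bounds and using \eqref{russo} proves \eqref{meancost}.

\medskip\noindent{\it Step 2: A clear cluster has few disjoint approaches.}
Apply the construction of Section \ref{s:dec} with $B=\{u\}$. By (a), the trajectory $C_u$ and the event that $u$ is clear are determined by $\omega''$. By (b), $k_u$ can be computed from $C_u$, $S$ and $\omega'$. Conditioning on $\omega''$ and using Lemma \ref{lemAvoid}, we obtain
\[
\P(u\text{ is clear},\ k_u\ge j)\le\E\big[(1-e^{-H(C_u)})^j;\,u\text{ is clear}\big].
\]
For $j\ge2$ and $x\ge0$ we have $(1-e^{-x})^j\le(1+2x)/\log j$. Indeed, this is trivial if $x\ge\frac12\log j$, and otherwise the left-hand side is at most $e^{-\sqrt j}\le1/\log j$. With \eqref{meancost}, this gives
\begin{equation}\label{tail}
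\P(u\text{ is clear},\ k_u\ge j)\le\frac{3+4\theta\,\partial_\theta p_u}{\log j}.
\end{equation}

\medskip\noindent{\it Step 3: Final estimates.}
By Lemma \ref{lemCount}, there are at most $4^j|S|$ ordered pairs $u\ne v$ in $S$ with $k_u\le j$, $k_v\le j$ and $C_u\cap C_v\neq\emptyset$. Taking expectations,
\[
M^2\sum_{u\ne v}\alpha_u\alpha_v\,
\P\big(\Bc_{uv},\,k_u\le j,\,k_v\le j\ \big|\ u,v\in S\big)\le4^jM .
\]
The event $\Bc_{uv}$ is independent of $S$. The variable $k_u$ does not depend on whether $u\in S$, and adding $v$ to $S$ increases it by at most one. Therefore
\[
\P(\Bc_{uv},\,k_u>j\mid u,v\in S)\le\P(u\text{ is clear},\ k_u\ge j),
\]
and likewise with $u$ and $v$ exchanged. By \eqref{tail},
\[
\sum_{u\ne v}\alpha_u\alpha_v\,\P(\Bc_{uv})\le\frac{4^j}M+\frac{6+8\theta\varphi'(\theta)}{\log j}.
\]
Take $j=\lfloor\frac12\log M\rfloor\ge2$. Then $4^j\le M^{0.7}$ and $\log\log M\le\log(2j+2)\le3\log j$. It follows that
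\begin{equation}\label{meet}
\sum_{u\ne v}\alpha_u\alpha_v\,\P(\Bc_{uv})\le C\,\frac{1+\theta\varphi'(\theta)}{\log\log M}.
\end{equation}
By Lemma \ref{lemDec}, the covariance of $\xi(u)$ and $\xi(v)$ is at most $\P(\Bc_{uv})$ for $u\ne v$. The diagonal terms of $\Var(Y)$ add up to at most $\sum_u\alpha_u^2\le1/M$. This proves \eqref{LLN}, and \eqref{LLNint} follows because $0\le\varphi\le1$.
\end{proof}

\begin{Remark}
The symmetry of $w$ is essential. Take unit recovery rates and $r_v=\eps$. Let one vertex infect each of the others at rate $\theta$, and let there be no other transmission. As $n\to\infty$, the infected fraction converges to a nondegenerate function of the history of that vertex, for every $\theta$. So \eqref{LLNint} fails for directed networks. We do not claim that the rate $1/\log\log M$ is optimal for undirected ones.
\end{Remark}

\subsection{Propagation of chaos}

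The estimate \eqref{meet} also shows that typical vertices are almost independent, though in general not identically distributed. For $\mathbf u=(u_1,\dots,u_\ell)\in V^\ell$, let $\Delta(\mathbf u)$ be the total variation distance between the law of $(\xi(u_1),\dots,\xi(u_\ell))$ and the product of the Bernoulli laws with parameters $p_{u_1},\dots,p_{u_\ell}$.

\begin{Theorem}\label{theoPOC}
In the setting of Theorem \ref{theoLLN}, for every $\ell\ge2$,
\[
\sum_{\mathbf u\in V^\ell}\alpha_{u_1}\cdots\alpha_{u_\ell}\,\Delta(\mathbf u)
\le C\,\ell^24^\ell\,\frac{1+\theta\varphi'(\theta)}{\log\log M}.
\]
\end{Theorem}

\begin{proof}
The vectors $\mathbf u$ with a repeated entry have total weight at most $\ell^2/M$. Suppose that the entries are distinct. By inclusion--exclusion, the probability of each of the $2^\ell$ outcomes is a signed sum of at most $2^\ell$ numbers $h(J)$, with $J\subset\{u_1,\dots,u_\ell\}$. Under the product law, the same formula holds with $\prod_{u\in J}h(\{u\})$ in place of $h(J)$. Lemma \ref{lemDec} gives $\Delta(\mathbf u)\le4^\ell\sum_{i<i'}\P(\Bc_{u_iu_{i'}})$, and we conclude by \eqref{meet}.
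\end{proof}

\subsection{The conjecture of Aldous}

We return to a sequence of networks with $r_v=\eps$, and set $\varphi_n(\theta,\eps)=n^{-1}\E[X^n_{\theta,\eps}]$.

\begin{Theorem}\label{theoA}
Let Assumption \ref{Hyp} hold.
\begin{enumerate}
\item[(i)] For $\eps_n\to0$ sufficiently slowly, for all $\delta,\gamma>0$ and every bounded sequence $\theta_n\ge2\delta$,
\[
\P\Big(\varphi_n(\theta_n-\delta,\eps_n)-\gamma\le n^{-1}X^n_{\theta_n,\eps_n}
\le\varphi_n(\theta_n+\delta,\eps_n)+\gamma\Big)\to1 .
\]
\item[(ii)] Every subsequence has a further subsequence along which the following holds. There is a nondecreasing function $\Phi:(0,\infty)\to[0,1]$ such that, for $\eps_n\to0$ sufficiently slowly and all $\theta,\gamma>0$,
\[
\P\Big(\Phi(\theta-)-\gamma\le n^{-1}X^n_{\theta,\eps_n}\le\Phi(\theta+)+\gamma\Big)\to1 .
\]
No extraction is needed if $\varphi_n(\theta,\eps)$ converges for all $\theta$ and $\eps$.
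\item[(iii)] Suppose in addition that \eqref{star} holds. Along a subsequence as in (ii), there is $\theta_c\in[\theta_*,\theta^*]$ such that, for $\eps_n\to0$ sufficiently slowly,
\[
n^{-1}X^n_{\theta,\eps_n}\to0\ \text{ in probability if }\theta<\theta_c,\qquad
n^{-1}X^n_{\theta,\eps_n}\gg0\ \text{ if }\theta>\theta_c .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Assumption \ref{Hyp}, there is a sequence $\eta_n\to0$, with $\eta_n\ge1/n$, such that $W_n=\{v:\mu_v\le\eta_nn\}$ satisfies $|W_n|/n\to1$. Let $\alpha$ be uniform on $W_n$. If $\sqrt{\eta_n}\le\eps_n\le1$, then
\[
M\ge\frac{|W_n|\,\eps_n}{\eps_n+\eta_nn}\ge\frac{|W_n|}{2n\sqrt{\eta_n}}\to\infty .
\]
Moreover $Y$ differs from the infected fraction by at most $1-|W_n|/n$. By \eqref{LLNint}, the integral of $\Var(n^{-1}X^n_{\theta,\eps_n})$ over any compact subset of $(0,\infty)$ tends to zero. We can thus choose $\theta_n^-\in[\theta_n-\delta,\theta_n]$ and $\theta_n^+\in[\theta_n,\theta_n+\delta]$ at which this variance tends to zero. The variable $X^n_{\theta_n,\eps_n}$ lies stochastically between $X^n_{\theta_n^-,\eps_n}$ and $X^n_{\theta_n^+,\eps_n}$. Chebyshev's inequality and the monotonicity of $\varphi_n$ give the claim.

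(ii) By a diagonal argument, we may assume that $\varphi_n(s,1/k)$ has a limit $\Phi_k(s)$ for all rational $s>0$ and all integers $k\ge1$. These limits increase with $s$ and decrease with $k$. Set $\Phi(s)=\lim_k\Phi_k(s)$, and extend $\Phi$ to a nondecreasing function on $(0,\infty)$. Choose $k_n\to\infty$ so slowly that $1/k_n\ge\sqrt{\eta_n}$ for large $n$, and that $\varphi_n(s,1/k_n)\to\Phi(s)$ for every rational $s$. If $\eps_n\to0$ and $\eps_n\ge1/k_n$, then for each fixed $k$ and all large $n$,
\[
\varphi_n(s,1/k_n)\le\varphi_n(s,\eps_n)\le\varphi_n(s,1/k).
\]
Hence $\varphi_n(s,\eps_n)\to\Phi(s)$ for rational $s$. It remains to apply (i) with $\theta_n=\theta$ and $\delta$ arbitrarily small.

(iii) Take $\eps_n\to0$ slowly enough for both (ii) and \eqref{star}. Then $\Phi(s)=0$ for rational $s\le\theta_*$, and $\Phi(s)>0$ for rational $s\ge\theta^*$. So $\theta_c=\inf\{\theta:\Phi(\theta)>0\}$ belongs to $[\theta_*,\theta^*]$. We have $\Phi(\theta+)=0$ for $\theta<\theta_c$ and $\Phi(\theta-)>0$ for $\theta>\theta_c$. The conclusion follows from (ii).
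\end{proof}

\begin{Remark}
Assumption \ref{Hyp} is used only to ensure that $M\to\infty$. If outside infection occurs at rate $r_v=\eps\mu_v$, then $M=n\eps/(1+\eps)$ for uniform $\alpha$, and Theorem \ref{theoA} holds for every sequence of networks with no assumption at all. For $r_v=\eps$, the case left open is the one in which a positive fraction of the vertices have recovery rate of order at least $n$.
\end{Remark}

\appendix
\section{Appendix}\label{app}

\subsection{Discretization}

Fix $\delta>0$ and consider the acyclic oriented graph on $V\times\delta\mathbb Z$, with one extra vertex $o$. For each cell $I=(t,t+\delta]$ we declare open:
\begin{itemize}
\item the edge $(v,t)\to(v,t+\delta)$, if there is no recovery mark at $v$ during $I$;
\item the edge $(v,t)\to(y,t+\delta)$, if there is an arrow from $v$ to $y$ during $I$;
\item the edge $o\to(v,t+\delta)$, if there is a source at $v$ during $I$.
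\end{itemize}
Distinct edges are independent. Fix a bounded time window and finitely many prescribed times in it. With probability tending to one as $\delta\to0$, no cell contains two of the Poisson points and prescribed times. On this event, the paths of $\omega$ and the open oriented paths give the same connections between the sources and the points at the prescribed times, once times are rounded up to the grid.

\subsection{Proof of Lemma \ref{lemBHK}}

Discard the sources before time $-T$, and let first $\delta\to0$ and then $T\to\infty$. It is then enough to prove the inequality for independent bond percolation on a finite acyclic oriented graph, where $q(D)$ is the probability that no vertex of $D$ is reached from $o$, and $q(D)=0$ if $o\in D$. This is contained in \cite{BHK}. We recall the argument, which follows \cite{BKa}.

We use induction on the number of vertices, the case of $o$ alone being trivial. Let $z\ne o$ have no outgoing edge, and let $q'$ refer to the graph without $z$. The function $q'$ is decreasing. The set $N$ of tails of open edges into $z$ has a product law, and it is independent of the other edges. We have $q(D)=q'(D)$ if $z\notin D$, and $q(D)=\E[q'((D\setminus\{z\})\cup N)]$ if $z\in D$.

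Put $E=D\setminus\{z\}$ and $E'=D'\setminus\{z\}$. By the induction hypothesis and monotonicity, for all sets $N_1,N_2$,
\[
q'(E\cup N_1)\,q'(E'\cup N_2)\le
q'\big(E\cup E'\cup N_1\cup N_2\big)\,q'\big((E\cap E')\cup(N_1\cap N_2)\big).
\]
If $z\notin D\cup D'$, take $N_1=N_2=\emptyset$. If $z$ belongs to only one of the sets, say $D$, take $N_2=\emptyset$ and average over $N_1=N$. If $z\in D\cap D'$, multiply both sides by
\[
\P(N=N_1)\,\P(N=N_2)=\P(N=N_1\cup N_2)\,\P(N=N_1\cap N_2)
\]
and apply the four functions theorem \cite{AD}. It states that if $f_1(N_1)f_2(N_2)\le f_3(N_1\cup N_2)f_4(N_1\cap N_2)$ for nonnegative functions on the subsets of a finite set, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. \qed

\subsection{Proof of Lemma \ref{lemBK}}

Use the discretization on a window $[0,T]$ that contains $\Gamma$, with the jump times of $\Gamma$ as prescribed times. Remove the source edges. For $v\notin\Gamma_0$, add an edge $o\to(v,0)$, which is open when $v\in S$. Let $\mathcal A_\delta$ be the increasing event that $o$ is connected to a grid point of $\Gamma$.

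Outside an event whose probability tends to zero with $\delta$, the event $\mathcal A_\delta$ coincides with $\{k(\Gamma,S)\ge1\}$, and $j$ disjoint approaches give $j$ edge-disjoint open paths from $o$ to $\Gamma$. By the inequality of \cite{BK}, the probability that an increasing event of independent edges occurs on $j$ disjoint sets of edges is at most the $j$-th power of its probability. Apply this to $\mathcal A_\delta$ and let $\delta\to0$. \qed

\begin{thebibliography}{99}

\bibitem{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.}, 108:489--526, 1987.

\bibitem{A16} D.~Aldous. The incipient giant component in bond percolation on general finite weighted graphs. \emph{Electron. Commun. Probab.}, 21, 2016.

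\bibitem{A17} D.~Aldous. The SI and SIR epidemics on general networks. \emph{Probab. Math. Statist.}, 37, 2017.

\bibitem{Atalk} D.~Aldous. Epidemics on general networks: a conjecture. Lecture slides, December 2017. \url{https://www.stat.berkeley.edu/~aldous/Talks/SIS_talk_short.pdf}.

\bibitem{BHK} J.~van den Berg, O.~H\"aggstr\"om and J.~Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures Algorithms}, 29:417--435, 2006.

\bibitem{BKa} J.~van den Berg and J.~Kahn. A correlation inequality for connection events in percolation. \emph{Ann. Probab.}, 29:123--126, 2001.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. Exponential decay for subcritical contact and percolation processes. \emph{Ann. Probab.}, 19:984--1009, 1991.

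\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.}, 37:2332--2356, 2009.

\bibitem{CDP} F.~Coppini, A.~De Crescenzo and H.~Pham. Nonlinear graphon mean-field systems. arXiv preprint, February 2024.

\bibitem{GMT} A.~Ganesh, L.~Massouli\'e and D.~Towsley. The effect of network topology on the spread of epidemics. In \emph{Proc. IEEE INFOCOM}, 2005.

\bibitem{KH} D.~Keliger and I.~Horv\'ath. Accuracy criterion for mean field approximations of Markov processes on hypergraphs. arXiv:2201.02041.

\bibitem{KR} D.~Keliger and B.~R\'ath. Concentration and mean field approximation results for Markov processes on large networks. arXiv:2408.16908.

\bibitem{Lig} T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{SK} A.~Sridhar and S.~Kar. Mean-field approximations for stochastic population processes with heterogeneous interactions. arXiv:2101.09644.

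\bibitem{Tal} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22:1576--1587, 1994.

\end{thebibliography}
\end{document}
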